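\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\leaky}{\mathrm{leaky}}

\title{When is a One-Counter Stochastic Game Won in the Limit?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decisiveness turns qualitative questions about an infinite Markov chain into
questions about its graph. For stochastic games with one counter the graph is
not enough: whether a target can be reached with probability arbitrarily close
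to~$1$ depends on the numerical values of the probabilities. The decidability
of this value-$1$ problem, also called limit-sure selective termination, has
been open since the model was introduced in 2010. We prove that it is
decidable. First, we define traps, which play the role of avoid-sets, and show
that they give a sound and complete criterion once they are paired with a
superharmonic function defined at large counter values. Then, we show that the
signs of any such function are also realized by a finitely described one, whose
existence is a statement in the theory of the reals. Finally, we compute the
limit-sure and the almost-sure winning regions, for reachability and for
repeated reachability, in all turn-based one-counter stochastic games with zero
tests.
\end{abstract}

\section{Introduction}

A counter is the simplest unbounded resource that one can add to a finite
probabilistic system. It may stand for the length of a queue, an energy level or
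a recursion depth. Adding a controller and an adversary gives \emph{one-counter
stochastic games}~\cite{BBE10}, which extend one-counter Markov decision
processes (MDPs)~\cite{BBEKW10} and quasi-birth-death processes. The most basic
qualitative question about them is whether the controller can reach a given set
of configurations with probability arbitrarily close to~$1$.

When the target consists of \emph{all} configurations with counter zero, this
was shown decidable by Br\'azdil, Bro\v{z}ek and Etessami~\cite{BBE10}, and the
value can be approximated~\cite{BBEK13}. The value is then monotone in the
counter. Monotonicity is lost as soon as the target also constrains the control
state, an objective known as \emph{selective termination}. For MDPs, the
existence of a strategy winning with probability exactly~$1$ is
decidable~\cite{BBEKW10}. However, the value can be~$1$ when no such strategy
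exists, and Piribauer and Baier~\cite{PB24} record the value-$1$ problem as open
even without an adversary.

For Markov chains, a general approach to such questions is the
\emph{decisiveness} of Abdulla, Ben Henda and Mayr~\cite{ABM07}, developed into
a theory of abstractions by Bertrand, Bouyer, Brihaye and
Carlier~\cite{BBBC18}. In a decisive system, the only way to miss the target is
to enter its \emph{avoid-set}, the set of states from which it is unreachable.
The key idea of~\cite{BBBC18} is that an abstraction remembering only which
probabilities are positive becomes sound when probabilities are uniformly
bounded from below over a finite part that attracts the runs.

In one-counter games, the low counter values form a similar
finite part. This part need not attract the runs, and the players can exploit
events whose probability tends to zero as the counter grows. The abstraction
therefore has to be supplemented with information about large counter values.
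We identify this information and show that it is finite. This gives our main
result, in which a set of configurations is \emph{regular} if it is ultimately
periodic in the counter.

\begin{theorem}\label{thm:main}
Given a one-counter stochastic game with zero tests and a regular target, the
limit-sure and the almost-sure winning regions are regular and computable, both
for reachability and for repeated reachability.
\end{theorem}

Our first contribution is a criterion for the value to be smaller than~$1$
(Section~\ref{sec:traps}). It combines a \emph{trap}, which is an avoid-set
relative to a candidate winning region, with a \emph{germ}, which is a bounded
function that is superharmonic at all large counter values. The germ need not
satisfy any boundary condition. Only its signs matter, together with the states
in which it approaches zero.

Our second contribution, and the main one, is that every germ can be replaced by
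one with a description of bounded size (Section~\ref{sec:abs}). With two players
the germs do not form a convex set, so they cannot be averaged or summed into
generating functions. We use the operations that remain available: minima of
shifted copies, and composition with concave functions.

Our third contribution consists of the resulting algorithms
(Section~\ref{sec:qual}). Section~\ref{sec:tour} summarizes how the pieces fit
together. The one long proof is sketched in Section~\ref{sec:abs} and given in
full in the appendix.

\paragraph*{Other related works.}
With a stack in place of the counter, qualitative termination is undecidable
already for MDPs~\cite{EY15}. For one-counter MDPs, the value-$1$ problem is
PSPACE-hard~\cite{GL10}, exact thresholds are hard for the positivity problem of
linear recurrences~\cite{PB24}, and synthesis is decidable for restricted
classes of strategies~\cite{AMNR25}. Decisiveness was extended to denumerable
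MDPs in~\cite{BBBF20}, as a sufficient condition for approximation schemes to
converge.

We borrow several ideas. The periodicity of winning regions, and the phenomenon
in Example~\ref{ex:trial}, go back to~\cite{BBEKW10}. Shrinking a candidate
region by removing traps is the scheme used for finite concurrent games
in~\cite{AHK07}. Growth of order $n^k\rho^n$ is classical for controlled products
of non-negative matrices~\cite{Zij84}, and exponential growth rates with two
players are studied in entropy games~\cite{AGGG19}. Building an eigenvector
inequality from an infimum along an orbit is a device of non-linear
Perron--Frobenius theory, see e.g.~\cite{GG04}. Those works iterate an operator
on non-negative vectors, whereas our functions take both signs and our counter
moves in both directions.

\section{Preliminaries}\label{sec:prelim}

\subsection{One-counter stochastic games}

\begin{definition}
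A \emph{one-counter stochastic game} (or \emph{game}) has a finite set $Q$ of
states, partitioned into Max states, Min states and random states. Each state
$q$ has a finite non-empty set of \emph{positive edges} $(q,\delta,q')$ with
$\delta\in\{-1,0,1\}$, and a finite non-empty set of \emph{zero edges} with
$\delta\in\{0,1\}$. If $q$ is random, each of the two sets carries a positive
rational probability distribution.
\end{definition}

A \emph{configuration} is a pair $(q,n)\in Q\times\N$, and $n$ is its
\emph{level}. Its successors are the pairs $(q',n+\delta)$ given by the positive
edges if $n>0$, and by the zero edges if $n=0$. The successor is chosen by the
owner of $q$, or drawn at random. Strategies may use memory and randomization.
We write $p_{\min}$ for the least probability of an edge ($1$ if there is no
random state), and $X_n=\{q\mid(q,n)\in X\}$ for a set $X$ of configurations.

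For $u\colon Q\times\N\to\R$, let $\Phi u(x)$ be the maximum, the minimum or the
expectation of $u$ over the successors of $x$, according to whether $x$ belongs
to Max, belongs to Min or is random. We say that $u$ is \emph{superharmonic} at
$x$ if $u(x)\ge\Phi u(x)$. The operator $\Phi$ is monotone. By Jensen's
inequality, $\Phi(\varphi\circ u)\le\varphi\circ\Phi u$ whenever $\varphi$ is
concave and increasing.

\subsection{Objectives and values}

Let $T$ be a set of target configurations. \emph{Reachability} asks to visit
$T$, and \emph{repeated reachability} asks to visit it infinitely often. The
\emph{value} $v(x)$ is the supremum over strategies of Max of the infimum over
strategies of Min of the probability of the objective from~$x$. The
\emph{limit-sure region} is $\{x\mid v(x)=1\}$. The \emph{almost-sure region}
consists of the configurations from which one strategy of Max guarantees
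probability~$1$.

We use two standard facts on reachability in finitely branching games. The value
is the limit of the finite-horizon values. It is also the least non-negative
superharmonic function that is at least $1$ on $T$.

\begin{example}\label{ex:trial}
Let $0<\alpha,\beta<1$. In state $r$, Max may increment the counter or move to a
random state $t$, which leads to $w$ or to $\ell$ with probability $1/2$ each.
State $w$ loops and decrements with probability $\alpha$, and otherwise returns
to $r$. State $\ell$ does the same with $\beta$ in place of $\alpha$. Level zero
is absorbing and $T=\{(w,0)\}$.

A trial started from $(t,n)$ is won with probability $\alpha^n/2$ and lost with
probability $\beta^n/2$. Otherwise Max can try again. If $\alpha>\beta$, then
$v(r,1)=1$, although no strategy wins almost surely. If $\alpha\le\beta$, then
$v(r,1)\le1/2$. The graph is the same in both cases.
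\end{example}

\subsection{Regular sets}

A set $X$ of configurations is \emph{$L$-regular} if $X_{n+L}=X_n$ for all
$n\ge L$, and \emph{regular} if this holds for some $L\ge1$. The $1$-regular
sets are the unions of the finitely many \emph{cells} $\{(q,0)\}$ and
$\{q\}\times\N_{>0}$. The \emph{states of} a $1$-regular set $X$ are the elements
of $X_1$.

The bijection $(q,n)\mapsto((q,n\bmod L),\lfloor n/L\rfloor)$ turns a game into
an isomorphic one-counter game, its \emph{$L$-folding}, in which $L$-regular
sets become $1$-regular. We may thus assume that $T$ is $1$-regular.

\begin{lemma}\label{lem:regular}
If $T$ is $1$-regular, the four regions of Theorem~\ref{thm:main} are
$(2^{|Q|})!$-regular.
\end{lemma}

\begin{proof}
Making $T$ absorbing reduces reachability to repeated reachability, so we
consider the latter. It suffices to show, for each region $X$, that $X_{n+1}$ is
a function of $X_n$ that does not depend on $n$.

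For $f\in[0,1]^Q$, stop the game at its first visit to level zero and pay $f$ of
the state reached. A play that is not stopped pays $1$ if it is winning and $0$
otherwise. Let $Df(q)$ be the value from $(q,1)$. Then
$v(\cdot,n+1)=D\,v(\cdot,n)$. Let $\chi$ be the indicator of $\{f=1\}$, and
choose $\eta\in(0,1]$ with $\eta(1-\chi)\le1-f$. Then
$\eta(1-D\chi)\le 1-Df\le 1-D\chi$, so $\{Df=1\}$ depends only on $\{f=1\}$.

If $X$ is the almost-sure region, then $(q,n+1)\in X$ if and only if Max can
obtain payoff $1$ almost surely from $(q,1)$ in the stopped game with
$f=\one_{X_n}$.
\end{proof}

After one more folding, the region to be computed is therefore a union of cells.
The difficulty is to find out which ones.

\section{Traps and germs}\label{sec:traps}

In this section the objective is reachability. We assume that $T$ lies at level
zero. This is achieved by sending every target configuration to a fresh state
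that empties the counter. By Lemma~\ref{lem:regular} we also assume that the
limit-sure region $S$ is $1$-regular. We fix a $1$-regular set $W\supseteq S$,
and look for evidence that $W\ne S$.

\subsection{Definitions}

\begin{definition}
A set $Z\subseteq W\setminus T$ is a \emph{$W$-trap} if every $x\in Z$ satisfies
the following condition:
\begin{itemize}
\item if $x$ belongs to Max, every successor is in $Z$ or outside $W$;
\item if $x$ belongs to Min, some successor is in $Z$ or outside $W$;
\item if $x$ is random, all successors are in $Z$, or some successor is outside
$W$.
\end{itemize}
\end{definition}

From a trap, Max cannot reach $T$ without a risk of leaving $W$. In a finite game
the value is then smaller than~$1$. With a counter, the risk may be negligible
compared with the gain, as in Example~\ref{ex:trial}. Germs rule this out.

\begin{definition}
A \emph{germ} is a bounded function $y\colon Q\times\N\to\R$ that is
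superharmonic at all sufficiently large levels. With respect to $y$, a state $q$
is
\begin{itemize}
\item \emph{negative} if $y(q,n)<0$ for infinitely many $n$;
\item \emph{positive} if $y(q,n)>0$ for all large $n$;
\item \emph{zero} otherwise.
\end{itemize}
A positive state is \emph{vanishing} if $\liminf_n y(q,n)=0$. The signs and the
set of vanishing states form the \emph{profile} of $y$. The germ is \emph{clean}
if $y(q,\cdot)$ is eventually $0$ for every zero state $q$, and tends to $0$ for
every vanishing state $q$.
\end{definition}

\begin{definition}
A \emph{refutation} of $W$ is a $1$-regular $W$-trap $Z$ together with a germ
such that:
\begin{enumerate}
\item the states of $Z$ are zero, and the other states of $W$ are positive;
\item $Z\neq\emptyset$, or some state of $W$ is vanishing.
\end{enumerate}
\end{definition}

\begin{example}
In Example~\ref{ex:trial}, let $Z=\{r\}\times\N_{>0}$ and
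$W=Z\cup(\{w\}\times\N)$. Then $Z$ is a $W$-trap for all $\alpha$ and $\beta$.
Set $y(r,n)=0$, $y(w,n)=\alpha^n$, $y(\ell,n)=-\beta^n$ and
$y(t,n)=(\alpha^n-\beta^n)/2$. This is a germ exactly when $\alpha\le\beta$.
\end{example}

\subsection{Soundness}

The next proof is where we use a uniform bound over a finite part; a similar bound
appears in~\cite{BBBC18}.

\begin{proposition}\label{prop:sound}
Let $(Z,y)$ be a refutation of $W$ with $y$ clean. Then $v<1$ on $Z$, and
$v(q,n)<1$ for every vanishing state $q$ and all large $n$.
\end{proposition}

\begin{proof}
Choose $N\ge1$ such that, at all levels $n\ge N$, the function $y$ is
superharmonic, equals $0$ on $Z$ and is positive on $W\setminus Z$. Choose $A>0$
such that $Ay>1$ on the configurations of $W\setminus Z$ of level $N$. Define the
bounded function
\[
g=\one_Z\ \text{ at levels below }N,\qquad g=1-Ay\ \text{ at levels at least }N.
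\]
Note that $g=1$ on $Z$. Only finitely many configurations $x'\notin W$ have level
at most $N+1$, and they have value smaller than $1$. So there is $\eta>0$ such
that $\eta(1+\sup|g|)$ is at most $1$, and at most $p_{\min}(1-v(x'))$ for each
of them.

Let $u=\min(v,1-\eta g)$. This function takes values in $[0,1]$ and equals $1$
on $T$. We show that it is superharmonic at every $x$. If $u(x)=v(x)$, this
follows from $u\le v$. Assume now that $u(x)=1-\eta g(x)<v(x)$, so that $g(x)>0$.
If the level of $x$ exceeds $N$, then $1-\eta g$ is superharmonic at $x$, and we
conclude from $u\le1-\eta g$.

Otherwise $x\in W$ by the choice of $\eta$, and then $x\in Z$ by the choice of
$A$. Hence $u(x)=1-\eta$. Successors in $Z$ satisfy $u\le1-\eta$, and successors
outside $W$ satisfy $u\le1-\eta/p_{\min}$. Each of the three trap conditions now
gives $\Phi u(x)\le1-\eta$.

By minimality of the value, $v\le u\le1-\eta g$. The claim follows, since $g=1$
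on $Z$ and $g(q,n)\to1$ when $q$ is vanishing.
\end{proof}

\subsection{Completeness}

\begin{proposition}\label{prop:complete}
One can compute an integer $L$ such that, if $W\ne S$, then $W$ has a refutation
in the $L$-folding of the game.
\end{proposition}

\begin{proof}
For $n\ge1$, consider the subsets $Z$ of $W\setminus T$ that lie at levels at
most $n+1$ and satisfy the trap condition at levels at most $n$. Let $\calP_n$ be
the set of the corresponding triples $(Z_n,Z_{n+1},\iota)$, where the bit $\iota$
tells whether $Z\ne\emptyset$. The trap condition is preserved by unions, so
$\calP_n$ is closed under componentwise union. Moreover $\calP_{n+1}$ is obtained
from $\calP_n$ by a computable map that does not depend on $n$. We can therefore
compute $L$ such that $\calP_{mL}=\calP_L$ for all $m\ge1$.

Assume $W\ne S$, and let $c=\inf_Wv<1$. The function $y=v-c$ is a germ and is
non-negative on $W$. Since $v$ is superharmonic, $Z=\{x\in W\mid v(x)=c\}$ is a
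$W$-trap. To obtain a regular trap, let
\[
Z^\infty=\{(q,n)\mid n\ge L\text{ and }(q,n+mL)\in Z\text{ for infinitely many }m\}.
\]
At large levels $Z\subseteq Z^\infty$. Each element of $Z^\infty$ has arbitrarily
high translates in $Z$, so $Z^\infty$ satisfies the trap condition at all levels
above $L$.

For $m_0$ large, take the union over $m\ge m_0$ of the triples obtained by
cutting $Z$ above level $mL+1$. This union belongs to $\calP_L$. It equals
$(Z^\infty_L,Z^\infty_{L+1},\iota)$, where $\iota$ tells whether $Z\ne\emptyset$.
Add to $Z^\infty$ a set realizing this triple. The result is an $L$-regular
$W$-trap $Z'$, which is non-empty if $Z$ is.

In the $L$-folding, the states of $Z'$ are zero with respect to $y$, and the
other states of $W$ are positive. If $Z'$ is empty, then the infimum $c$ is not
attained, so some state of $W$ is vanishing.
\end{proof}

\section{Finite abstractions of germs}\label{sec:abs}

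The germ of Proposition~\ref{prop:complete} is built from the unknown value
function, and it need not be clean. We now replace it by a finite object with the
same profile. Only positive edges matter in this section.

\begin{definition}
A \emph{certificate} is a function $y^\circ(q,n)=\pi_q(n)\mu_q^n$ satisfying the
following conditions.
\begin{enumerate}
\item Each $\pi_q$ is a real polynomial of degree at most $|Q|$, and
$\mu_q\in[0,1]$. Moreover $\pi_q=0$ if and only if $\mu_q=0$, and $\pi_q$ is
constant if $\mu_q=1$.
\item For all large $n$, the inequality $y^\circ(q,n)\ge\Phi y^\circ(q,n)$ holds
at Max and Min states.
\item For all large $n$, the same inequality holds at each random state once the
expectation is restricted to the terms whose base $\mu_{q'}$ is largest among
the successors.
\end{enumerate}
Its profile is defined as for germs.
\end{definition}

\begin{theorem}\label{thm:germs}
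For every game and every profile, the following are equivalent and decidable:
\begin{enumerate}
\item[(i)] some germ has this profile;
\item[(ii)] some certificate has this profile;
\item[(iii)] some clean germ has this profile.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of decidability and of (ii)$\Rightarrow$(iii)$\Rightarrow$(i)]
The conditions on a certificate compare expressions $\pi(n)\mu^n$ for large $n$.
Each such comparison is a Boolean combination of polynomial inequalities in the
bases and the coefficients. So (ii) is a sentence of the first-order theory of
the real field, which is decidable~\cite{Tar51}. The implication
(iii)$\Rightarrow$(i) is trivial.

Let $y^\circ$ be a certificate, scaled so that $|y^\circ|\le e^{-2}$. For
$0<\varepsilon<1$, the function $\varphi(t)=t-|t|^{1+\varepsilon}$ is concave,
increasing and Lipschitz on this range, and $\varphi(0)=0$. We show that
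$\varphi\circ y^\circ$ is a germ when $\varepsilon$ is small. It is then clean
and has the same profile.

Jensen's inequality settles all states except the random ones at which some term
was dropped. At such a state, let $\mu$ be the largest base among the successors.
Then $y^\circ\ge\Phi y^\circ-O(\nu^n)$ for some $\nu<\mu$. The values at the
successors lie in an interval $[-A,A]$ with $A=O(n^{|Q|}\mu^n)$. Their variance
is at least $c\mu^{2n}$ for some $c>0$, since a kept and a dropped successor
differ by at least a constant times $\mu^n$. On $[-A,A]$ the function $\varphi$
is strongly concave with modulus $\varepsilon(1+\varepsilon)A^{\varepsilon-1}$.
The gap in Jensen's inequality is therefore at least
$c'n^{-|Q|}\mu^{(1+\varepsilon)n}$ with $c'>0$. It exceeds the error $O(\nu^n)$
as soon as $\mu^{1+\varepsilon}>\nu$.
\end{proof}

\begin{proof}[Sketch of proof of (i)$\Rightarrow$(ii)]
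The complete proof is in Appendix~\ref{app}. We group the states into blocks
according to the best lower bound of the form $\pm n^k\rho^n$ satisfied by the
germ. The exponent is rounded down at positive states and up at negative ones.
Multiplying the negative part of a germ by a large constant is a concave
operation, so ties between a positive and a negative block can be resolved in
favour of the negative one.

It then suffices to solve the inequalities inside each block, with enough slack
to absorb the smaller blocks. We slide an exponential function against the germ,
separately in each state, until the two touch. At a point of contact the
inequality passes from the germ to the exponential, and for an exponential it
then holds at all levels. The contact points of different states may be far
apart, which is why no regularity of the germ is needed. Polynomial factors come
from the concave functions $t(\log1/t)^k$ in positive blocks, and from the poles
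of a parametric linear program in negative blocks.
\end{proof}

\section{Qualitative analysis}\label{sec:qual}

We now prove Theorem~\ref{thm:main}. In each case we first fold the game so that
the target and the region to be computed are $1$-regular. We start with the set
$W$ of all configurations, and repeatedly delete a cell that contains a
configuration outside the region. Such a cell is disjoint from the region, so $W$
always contains the region. There are at most $2|Q|$ deletions.

\subsection{Limit-sure reachability}

\begin{theorem}\label{thm:reach}
The limit-sure region for reachability of a regular target is computable.
\end{theorem}

\begin{proof}
Normalize the game as in Section~\ref{sec:traps}. Given $W$, compute the integer
$L$ of Proposition~\ref{prop:complete}. The $L$-folding has finitely many
$1$-regular sets and finitely many profiles. Being a trap is a finite check for a
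$1$-regular set. By Theorem~\ref{thm:germs} we can thus decide whether $W$ has a
refutation in the $L$-folding.

If it has none, then $W=S$ by Proposition~\ref{prop:complete}. Otherwise we obtain
the trap and the profile of a refutation, whose germ can be taken clean. By
Proposition~\ref{prop:sound}, an element of the trap or a vanishing state of $W$
designates a cell of $W$ containing a configuration of value smaller than~$1$. We
delete this cell.
\end{proof}

\subsection{Almost-sure reachability and repeated reachability}

\begin{theorem}\label{thm:as}
The almost-sure regions for reachability and for repeated reachability of a
regular target are computable.
\end{theorem}

\begin{proof}
It suffices to treat repeated reachability. Given $W$, make the configurations
outside $W$ absorbing. By Theorem~\ref{thm:reach}, compute the limit-sure region
$R_W$ for reaching $T\cap W$ in this game. Delete a cell of $W$ if it contains
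some $x$ with $x\notin R_W$ or $\Phi\one_W(x)<1$. This is correct, because an
almost-surely winning strategy never leaves the almost-sure region.

When no deletion applies, Max can keep the play in $W$. From every $x\in W$ he
can also reach $T$ with probability at least $1/2$ within a finite horizon. He
can do so without leaving $W$, since a move out of $W$ is worth $0$ in the
modified game. By making one further step in $W$ and starting again, he visits
$T$ infinitely often with probability~$1$.
\end{proof}

\subsection{Limit-sure repeated reachability}

Here Max may rely on visits to $T$ at configurations whose value is close to $1$
without being equal to it. To recognize them we use the following result of
Dantam and Mayr~\cite{DM23}, which is not needed elsewhere in the paper. Take a
finite turn-based stochastic game with integer weights and a parity condition,
and the objective of satisfying the parity condition while keeping the energy
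level positive. \emph{As the initial energy tends to infinity, the value of each
state tends to a computable rational number.}

\begin{theorem}\label{thm:buchi}
The limit-sure region for repeated reachability of a regular target is
computable.
\end{theorem}

\begin{proof}
Let $v$ be the value and $S=\{v=1\}\subseteq W$. Let $O_W$ be the following
objective: enter $W$ before the counter hits zero, or keep the counter positive
forever and visit $T$ infinitely often. Making the states of $W$ absorbing and
accepting turns $O_W$ into an energy-parity objective. So we can compute the set
$\Lambda$ of states $q$ such that the value of $O_W$ at $(q,n)$, which is
non-decreasing in $n$, tends to $1$.

Let $\calG_W$ be the reachability game with target $T\cap W$ in which Max has one
more option. At $(q,n)\in T$ with $q\in\Lambda$, he may stop and win with
probability $1-2^{-n}$. This is implemented by a random state that wins with
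probability $1/2$, otherwise loops and decrements, and loses at level zero. Let
$R_W$ be the limit-sure region of $\calG_W$. We delete a cell of $W$ if it
contains some $x$ with $\Phi\one_{R_W}(x)<1$.

\emph{Deletions are correct.} Since $v=\Phi v$, it suffices to show that
$S\subseteq R_W$. For $M\ge1$, let $U_M=W\cup(\Lambda\times[M,\infty))$. We claim
that $v\le1-\eta_M$ outside $U_M$, for some $\eta_M>0$. Apart from finitely many
configurations, all of value smaller than $1$, this concerns the pairs $(q,n)$
with $q\notin\Lambda$ and $n\ge1$. From those, against any strategy of Max, Min
can violate $O_W$ with probability bounded away from zero. A play violating $O_W$
either is losing or visits one of the finitely many configurations of level $1$
outside $W$. This proves the claim.

Consequently, an $\varepsilon$-optimal strategy from $x\in S$ leaves $U_M$ with
probability at most $2\varepsilon/\eta_M$. Letting $\varepsilon\to0$ shows that
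$x$ has value at least $1-2^{-M}$ in $\calG_W$, for every $M$.

\emph{If no deletion applies, then $W\subseteq S$.} Max plays in rounds that
start in $W$. In a round he makes one step into $R_W$ and then plays almost
optimally in $\calG_W$. For any $M$ of his choice, he thereby reaches
$T\cap U_M$ with probability as close to $1$ as he likes. If he is then outside
$W$, he plays almost optimally for $O_W$. For large $M$, with probability close
to $1$, this either wins the game or returns to $W$. He can therefore make round
$j\ge1$ fail with probability at most $\varepsilon2^{-j}$, and he wins with
probability at least $1-\varepsilon$.
\end{proof}

\section{A guided tour of the method}\label{sec:tour}

The limit-sure region for reachability is determined by two kinds of information.
At low levels only the graph matters, and it enters through traps. At high levels
the probabilities matter, and they enter only through the finite list of profiles
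of germs in a suitable folding. For a candidate region $W\supseteq S$, the
argument is the cycle
\[
W\ne S
\ \overset{\text{Prop.~\ref{prop:complete}}}{\Longrightarrow}\
\text{trap and germ}
\ \overset{\text{Thm.~\ref{thm:germs}}}{\Longleftrightarrow}\
\text{trap and certificate}
\ \overset{\text{Thm.~\ref{thm:germs}, Prop.~\ref{prop:sound}}}{\Longrightarrow}\
W\ne S,
\]
whose third statement is decidable. The other three regions are obtained by
finitely many calls to this procedure on modified games.

\section{Conclusion}

We have shown that limit-sure and almost-sure winning are decidable in
one-counter stochastic games, for reachability and repeated reachability. In
particular the value-$1$ problem for selective termination is decidable. By
taking products, the results extend to properties given by deterministic B\"uchi
automata.

We have not determined the complexity of these problems. The successive foldings
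leave our procedures far above the PSPACE lower bound of~\cite{GL10}. We also
leave open general parity objectives, and concurrent games, for which the
linear-programming steps of the appendix would have to be replaced.

\appendix

\section{Technical results of Section~\ref{sec:abs}}\label{app}

We prove the remaining implication of Theorem~\ref{thm:germs}.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
For every germ there is a certificate with the same profile.
\end{minipage}}

\medskip
Fix a germ $y$, scaled so that $|y|\le e^{-2}$, and write $y^-=\max(-y,0)$.
Inequalities between sequences are meant for all large $n$. The letters $c$ and
$C$ denote positive constants that may change from line to line.

We use Jensen's inequality in the following form. If $p_i>0$, $p=\sum p_i$ and
$m=\sum p_it_i$, then
\begin{equation}\label{eq:J}
\textstyle\sum p_i\varphi(t_i)\le p\,\varphi(m/p)
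\end{equation}
for concave $\varphi$, and the reverse inequality holds for convex $\varphi$. All
the functions $\varphi$ below are increasing on the relevant range, so they
commute with maxima and minima.

\subsection{Blocks}

A bounded sequence $f$ is called positive, zero or negative as in
Section~\ref{sec:traps}. If it is positive or negative, we give it a \emph{rate}
$\rho\in[0,1]$ and a \emph{degree} $k\in\{-1,0,1,\dots,\infty\}$.
\begin{itemize}
\item For positive $f$, let $\rho=\liminf f(n)^{1/n}$. If $\rho>0$, let
$\kappa=\liminf\log_n(f(n)/\rho^n)$. The degree is then $-1$ if
$\liminf f(n)/\rho^n=0$, and $\lfloor\kappa\rfloor$ otherwise.
\item For negative $f$, let $\rho=\limsup f^-(n)^{1/n}$. If $0<\rho<1$, let
$\kappa=\limsup\log_n(f^-(n)/\rho^n)$; the degree is
$\max(-1,\lceil\kappa\rceil)$. If $\rho=1$, the degree is $-1$ if $f^-\to0$, and
$0$ otherwise.
\item In both cases, the degree is $\infty$ if $\rho=0$.
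\end{itemize}
At rate $1$ only the degrees $-1$ and $0$ occur. The \emph{class} of $f$ is the
triple $(\rho,k,\pm)$, and the zero sequences form one more class.

We use two orders on classes. The \emph{size} order is lexicographic, with $+$
smaller than $-$, and with the zero class smallest. The words ``smaller'' and
``larger'' refer to it. The \emph{signed} order $\preceq$ lists the negative
classes by decreasing size, then zero, then the positive classes by increasing
size. The following facts are immediate from the definitions.
\begin{itemize}
\item[(C1)] The class is invariant under shifts and positive scalings, and is
$\preceq$-monotone in $f$. The class of $\min(f,g)$ is the $\preceq$-least of the
two classes.
\item[(C2)] If $f$ is positive and $g$ is negative of smaller class, then
$g^-=o(f)$.
\end{itemize}

The class of a state $q$ is that of $y(q,\cdot)$, and a \emph{block} is the set
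of all states of one class. The \emph{lead} of $q$ is one of the classes of its
successors: the $\preceq$-greatest at a Max state, the $\preceq$-least at a Min
state, and the largest at a random state.

\begin{lemma}\label{lem:lead}
The class of every state is $\succeq$ its lead.
\end{lemma}

\begin{proof}
At Max and Min states this is (C1). At a random state whose lead is negative or
zero, the lead is also the $\preceq$-least class of a successor, and an average is
at least a minimum. If the lead is positive, (C2) shows that the average is at
least $p_{\min}/2$ times the value at a successor in the lead.
\end{proof}

A state is \emph{tight} if its class equals its lead. Let $B$ be a non-zero block.
For a function $f$ on $B\times\N$ and a tight $q\in B$, define $Gf(q,n)$ like
$\Phi f(q,n)$, but using only the edges into $B$. If $B$ is negative we also
exchange maxima and minima, because $G$ will act on absolute values. Inequalities
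involving $G$ are only asserted at tight states.

The operator $G$ is monotone and positively homogeneous. For a constant $w\ge0$ it
satisfies $G(f+w)\le Gf+w$ and $G(f-w)\ge Gf-w$. For $\xi\in\R^B$ and $\mu>0$,
define $G_\mu\xi$ by $G(\xi\mu^n)=(G_\mu\xi)\mu^n$.

A tight random state is \emph{leaky} if it has a successor outside $B$. All such
successors are in smaller blocks. Let $E^-$ be the contribution of the negative
ones among them to the expectation of $y^-$. Let $E^+$ be the contribution of the
positive ones to the expectation of $y$. At all other tight states, put
$E^-=E^+=0$. Superharmonicity of $y$ gives the following at tight states of $B$.
\begin{itemize}
\item[(P)] Let $B$ be positive. Then $y\ge Gy-E^-$. The only possible exception
is at a Min state, at levels where $y(q,n)\ge y(q',n+\delta)$ for a successor in a
larger positive block.
\item[(N)] Let $B$ be negative, and let $b=y^-$ on $B$. Where $b>0$, we have
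$b\le Gb+E^--E^+$. The only possible exception is at a Min state, at levels where
$b(q,n)\le y^-(q',n+\delta)$ for a successor in a smaller negative block.
\end{itemize}
When we apply~\eqref{eq:J} at a random state, $p$ is the total probability of the
edges into $B$. Thus $p<1$ exactly at leaky states.

\subsection{Two tools}

\begin{lemma}[Sliding]\label{lem:slide}
Let $B$ be a non-zero block and $N$ a level.
\begin{enumerate}
\item[(a)] Let $0<\lambda\le1$, $c>0$, and $a>0$ on $B\times[N,\infty)$. Assume
that $a\ge Ga$ wherever $n>N$ and $a\le c\lambda^n$, and that
$\liminf_na(q,n)/\lambda^n=0$ for all $q\in B$. Then for every $\mu<\lambda$ close
enough to $\lambda$ there is $\xi>0$ with $\xi\ge G_\mu\xi$.
\item[(b)] Let $0<\lambda<1$, and let $a\ge0$ on $B\times[N,\infty)$ tend to $0$.
Assume that $a\le Ga$ wherever $n>N$ and $a\ge\lambda^n$, and that every $q\in B$
has a level $n>N$ with $a(q,n)/\lambda^n>\max(1,a(q,N)/\lambda^N)$. Then for every
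$\mu\ge\lambda$ close enough to $\lambda$ there is $\xi>0$ with $\xi\le G_\mu\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every $q$ has a level $n>N$ with $a(q,n)/\lambda^n<\min(c,a(q,N)/\lambda^N)$.
These finitely many strict inequalities persist when $a$ is replaced by $a+w$ and
$\lambda$ by $\mu$, for a small $w>0$ and $\mu<\lambda$ close to $\lambda$. Put
\[
\xi(q)=\min_{n\ge N}\,(a(q,n)+w)/\mu^n .
\]
The minimum exists because $\mu<1$. It is attained at some $n>N$ with
$a(q,n)\le c\lambda^n$. If $q$ is tight, then at this point
$\xi\mu^n=a+w\ge G(a+w)\ge G(\xi\mu^n)$.

(b) In the same way, put $\xi(q)=\max_{n\ge N}(a(q,n)-w)/\mu^n$. The maximum
exceeds $1$, and it exists because $a\to0$. It is attained at some $n>N$ with
$a(q,n)\ge\lambda^n$. At this point $\xi\mu^n=a-w\le G(a-w)\le G(\xi\mu^n)$.
\end{proof}

\begin{lemma}[Lowering the degree]\label{lem:log}
Let $B$ be a negative block of rate $0<\rho<1$. Let $s>0$ be such that
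$y^-=o(n^s\rho^n)$ on all smaller negative blocks. Put $\psi(t)=t(\log1/t)^{-s}$,
$\psi(0)=0$, and $\beta=\psi\circ b$. Wherever $\beta\ge\rho^n$, we have
\[
\beta\le G\beta+Cn^{-s}E^--cn^{-s}E^+-c\,\one_{\leaky}\,\beta/n .
\]
\end{lemma}

\begin{proof}
The function $\psi$ is convex and increasing on $[0,1)$. At the points considered,
$\rho^n\le b\le(\rho+o(1))^n$. Hence $\log(1/b)$ is of order $n$, and
$b\ge cn^s\rho^n$. This excludes the exception in (N) and settles the Max and Min
states.

At a random state let $m=Gb$. Then $b/2\le m\le(\rho+o(1))^n$, and $\psi'$ is of
order $n^{-s}$ between $b$ and $m$. By (N) and the mean value theorem,
$\psi(b)-\psi(m)\le Cn^{-s}E^--cn^{-s}E^+$. By~\eqref{eq:J},
\[
G\beta-\psi(m)\ge m\big((\log p/m)^{-s}-(\log1/m)^{-s}\big).
\]
The right-hand side is $0$ if $p=1$. If $p<1$ it is at least $cmn^{-s-1}$, which
is at least a constant times $\beta/n$.
\end{proof}

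\subsection{Blocks of degree $-1$ or $\infty$}

These blocks are replaced by pure exponentials with a slightly different rate.

\begin{lemma}\label{lem:exp}
Let $B$ have rate $\rho$ and degree $k\in\{-1,\infty\}$. There are numbers
$\mu\in(0,1)$ arbitrarily close to $\rho$, below $\rho$ if $k=-1$ and above $\rho$
if $k=\infty$, with the following property. Some $\xi>0$ satisfies
$\xi\ge G_\mu\xi$ if $B$ is positive, and $\xi\le G_\mu\xi$ if $B$ is negative.
\end{lemma}

\begin{proof}
In each case we apply Lemma~\ref{lem:slide} with a large $N$.

\emph{$B$ positive, $k=-1$.} Smaller negative blocks have smaller rate, so
$E^-\le\nu^n$ for some $\nu<\rho$. Let $\varphi(t)=t-t^{1+\varepsilon}$, with
$\varepsilon>0$ so small that $\rho^{1+\varepsilon}>\nu$, and let
$a=\varphi\circ y$. This function is within constant factors of $y$. At a leaky
state $m=Gy\ge(\rho-o(1))^n$, so
\[
\varphi(m)-p\,\varphi(m/p)=(p^{-\varepsilon}-1)\,m^{1+\varepsilon}\ge E^- .
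\]
As $\varphi'\le1$, we get $a\ge\varphi(m)-E^-\ge Ga$ there. On larger positive
blocks $y/\rho^n$ is bounded away from zero. So the exception in (P) does not
occur where $a\le c\rho^n$, if $c$ is small. Part (a) applies with $\lambda=\rho$.

\emph{$B$ positive, $k=\infty$.} Take $\lambda\in(\rho,1)$ below all rates larger
than $\rho$, and $\theta\in(0,1)$ with $\rho^\theta<\lambda$. Let $a=y^\theta$.
The exception in (P) does not occur where $a\le\lambda^n$. At a leaky state, (C2)
gives $y\ge(1-o(1))m$ with $m=Gy$. Hence $a\ge p^{1-\theta}m^\theta\ge Ga$.
Part (a) applies, and $\lambda$ can be taken arbitrarily close to $\rho$.

\emph{$B$ negative, $k=-1$.} Take $\lambda\in(0,\rho)$ above the rates of the
smaller negative blocks, and $\theta>1$ with $\rho^\theta>\lambda$. Let
$a=b^\theta$, which tends to $0$. Where $a\ge\lambda^n$ we have $b\ge\lambda^n$,
so the exception in (N) does not occur and $E^-=o(b)$. At a leaky state this gives
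$Ga\ge p^{1-\theta}(Gb)^\theta\ge a$. Since $\limsup a/\lambda^n=\infty$ in every
state of $B$, part (b) applies, and we take $\mu=\lambda$.

\emph{$B$ negative, $k=\infty$.} Suppose $\rho>0$. Choose $s>0$ with
$y^-=O(n^{s-2}\rho^n)$ on the smaller negative blocks. In Lemma~\ref{lem:log} the
term $Cn^{-s}E^-$ is then absorbed by the last term. So $\beta\le G\beta$ wherever
$\beta\ge\rho^n$. Since $\limsup\beta/\rho^n=\infty$ in every state of $B$, part
(b) applies to $\beta$ with $\lambda=\rho$.

If $\rho=0$, there is no smaller negative block, so $b\le Gb$. Every $q\in B$ has
a level $n>N$ with $b(q,n)>0$. Hence part (b) applies to $b$ for every
sufficiently small $\lambda$.
\end{proof}

\subsection{Positive blocks of finite degree}

\begin{lemma}\label{lem:pos}
Let $B$ have class $(\rho,k,+)$ with $0<\rho<1$ and $0\le k<\infty$. For every
$j\in\N$ there is a function $f(q,n)=\pi_q(n)\rho^n$ on $B$, where each $\pi_q$
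has degree $j$ and positive leading coefficient, such that $f\ge Gf$. If $j\ge1$,
then moreover $f\ge Gf+c\,\one_{\leaky}\,n^{j-1}\rho^n$.
\end{lemma}

\begin{proof}
We first find $\xi>0$ with $\xi\ge G_\rho\xi$. By the definition of degrees,
$y\ge n^{k-o(1)}\rho^n$ on $B$, $y\ge n^{k+1-o(1)}\rho^n$ on larger positive
blocks, and $E^-\le n^{k-1+o(1)}\rho^n$.

Fix $q_0\in B$. There are $\varepsilon\in(0,1/4)$ and infinitely many $M$ with
$y(q_0,M)\le M^{k+1-3\varepsilon}\rho^M$. For such a large $M$, put
$h=M^{\varepsilon-1}$ and
\[
u(q)=M^{\varepsilon-k}\min_{|n-M|\le M/2}\ y(q,n)\,\rho^{-n}e^{h|n-M|}
\qquad(q\in B).
\]
Then $u\ge1$ and $u(q_0)\le M^{1-2\varepsilon}$.

Let $q$ be tight with $u(q)\le M^{1-3\varepsilon/2}$, and let $n$ attain the
minimum. Since $e^{h|n-M|}\le u(q)$, the levels $n\pm1$ are still in the window.
Since $y(q,n)\le M^{k+1-5\varepsilon/2}\rho^n$, the exception in (P) does not
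occur. So $Gy\le(1+M^{-1+o(1)})\,y$ at $(q,n)$. The weight $e^{h|n-M|}$ changes by
a factor at most $e^h$ between neighbouring levels. Therefore
\begin{equation}\label{eq:approx}
G_\rho u(q)\le(1+O(h))\,u(q)=u(q)+o(1)\qquad(M\to\infty).
\end{equation}

At each tight Min state keep one edge attaining the minimum in $G_\rho u$. At the
other tight states keep all edges into $B$. Let $R$ be the set of states reachable
from $q_0$ along kept edges. By~\eqref{eq:approx}, $u$ grows by at most a constant
factor along a kept edge. By induction on the distance from $q_0$, we get
$u=O(M^{1-2\varepsilon})$ on $R$, and~\eqref{eq:approx} holds at all tight states
of $R$.

Pass to a subsequence of values of $M$ along which the kept edges are the same.
With the choices of Min fixed, the conditions $\xi\ge1$ and $\xi\ge G_\rho\xi$ on
$R$ form one finite system of linear inequalities. It can be satisfied up to an
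arbitrarily small additive error, so it has a solution by Farkas' lemma. Extend
this solution by $+\infty$ outside $R$. The pointwise minimum of these vectors
over all $q_0\in B$ is finite, and by monotonicity it is the required $\xi$.

Now let $\varphi(t)=t(\log1/t)^j$, which is concave and increasing near $0$, and
let $f=\varphi(\xi\rho^n)$. This function has the stated form. It satisfies
$f\ge Gf$ at Max and Min states. At a random state, with $m=G(\xi\rho^n)$,
inequality~\eqref{eq:J} gives
$f-Gf\ge m\big((\log1/m)^j-(\log p/m)^j\big)$. This is non-negative, and it is at
least $cn^{j-1}\rho^n$ if $j\ge1$ and $p<1$.
\end{proof}

\subsection{Negative blocks of finite degree}

Let $B$ have class $(\rho,k,-)$ with $0<\rho<1$ and $0\le k<\infty$. Let $J$ be
the set of its leaky states with a successor of class $(\rho,k,+)$. If $k\ge1$,
let $I$ be the set of its leaky states with a successor of class $(\rho,k-1,-)$.
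If $k=0$, let $I$ be the set of all its tight states.

\begin{lemma}\label{lem:neg}
For every $j\in\N$ there is a function $f(q,n)=\pi_q(n)\rho^n$ on $B$, where each
$\pi_q$ has degree $j$ and positive leading coefficient, such that
\begin{align*}
f&\le Gf-c\,\one_J\,\rho^n&&\text{if }j=0,\\
f&\le Gf+\big(C\,\one_I\,n^{j-1}-c\,\one_{\leaky}\,n^{j-1}-c\,\one_J\,n^j\big)\rho^n
&&\text{if }j\ge1.
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: normalization.} The exponents $\kappa$ of the states of $B$ lie in
$(k-1,k]$. Choose $s>k-1$ below all of them. If $k\ge1$, define $\beta$ as in
Lemma~\ref{lem:log}. If $k=0$, let $\beta=n^{-s}b$. In both cases, every state of
$B$ satisfies
\[
\limsup\beta/\rho^n=\infty\qquad\text{and}\qquad\beta\le n^{k-s+o(1)}\rho^n,
\qquad\text{where }0<k-s<1 .
\]
We claim that, for some $\gamma>0$ and wherever $\beta\ge\rho^n$,
\begin{equation}\label{eq:time}
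\beta\le G\beta+\one_I\,\rho^n-c\,\one_{\leaky}\,\beta/n-\one_J\,n^\gamma\rho^n .
\end{equation}
We always have $E^-\le n^{k-1+o(1)}\rho^n$, so $n^{-s}E^-=o(\rho^n)$. On $J$ we
have $E^+\ge n^{k-o(1)}\rho^n$, which yields the last term for any
$\gamma\in(0,k-s)$.

If $k\ge1$, then outside $I$ we have $E^-\le n^{k-2+o(1)}\rho^n$, so
$n^{-s}E^-=o(\beta/n)$. The claim then follows from Lemma~\ref{lem:log}. If $k=0$,
then $b\ge n^s\rho^n$ excludes the exception in (N), and we multiply (N) by
$n^{-s}$. The claim follows because $|n^{-s}Gb-G\beta|$ and $\beta/n$ are both
$o(\rho^n)$.

\emph{Step 2: sliding.} Let~\eqref{eq:time} hold above level $N\ge1$. For a large
integer $M$, put $h=1/M$, $\lambda=\rho/(1-h)$ and
\[
Y(q)=\max_{n\ge N}\,\big(\beta(q,n)-\rho^M\big)/\lambda^n\qquad(q\in B).
\]
For fixed $n$, the quotient tends to $\beta(q,n)/\rho^n$ as $M\to\infty$. Hence
$Y(q)\to\infty$, and any level $n_q$ attaining the maximum tends to infinity. On
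the other hand $\beta(q,n)<\rho^M$ for $n>2M$. So $n_q\le2M$, $Y(q)\le M$, and
$e^{-3}\le(\rho/\lambda)^{n_q}\le1$.

At $(q,n_q)$ we have $\beta\ge\rho^{n_q}$. Subtract $\rho^M$ in~\eqref{eq:time},
use $G\beta-\rho^M\le G(\beta-\rho^M)\le G(Y\lambda^n)$, and divide by
$\lambda^{n_q}$. We obtain
\begin{equation}\label{eq:LP}
0\le t\le Y\le1/h,\qquad
Y\le G_{\rho/(1-h)}Y+\one_I-th\,\one_{\leaky}-t\,\one_J ,
\end{equation}
for some number $t$ that tends to infinity with $M$.

\emph{Step 3: a solution in rational functions.} At each state where $G$ is a
maximum, fix an edge attaining it, and pass to a subsequence along which these
edges are the same. Then~\eqref{eq:LP} defines a polytope in the variables
$(Y,t)$, with coefficients that are rational functions of $h$. Take a vertex
maximizing $t$. Along a further subsequence this vertex is determined by the same
equations, so by Cramer's rule it is given by rational functions $Y(h)$ and
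$t(h)$.

These functions satisfy~\eqref{eq:LP} along a sequence $h\to0$, hence for all
small $h>0$. Since $t(h)$ is unbounded and $t\le Y\le1/h$, the function $t$ and
all coordinates of $Y$ have a simple pole at $0$ with positive residue.

\emph{Step 4: back to polynomials.} Let $\Pi\colon\R(h)\to\R[n]$ be the linear map
that vanishes on functions without a pole at $0$, and sends $h^{-i}$ to
$\binom{n+i-1}{i-1}$ for $i\ge1$. A pole of order $i$ gives a polynomial of degree
$i-1$ whose leading coefficient has the same sign. So $\Pi$ sends functions that
are non-negative for small $h>0$ to polynomials that are eventually non-negative.
By Pascal's rule, $\Pi((1-h)F)(n)=\Pi(F)(n-1)$. Thus multiplication by
$(1-h)^{-\delta}$ becomes the shift $n\mapsto n+\delta$.

Multiply the second inequality of~\eqref{eq:LP} by $h^{-j}$ and apply $\Pi$. The
function $f=\rho^n\,\Pi(h^{-j}Y)$ then has the stated properties. For $j=0$ the
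terms $\one_I$ and $th\,\one_{\leaky}$ have no pole, and they disappear.
\end{proof}

\subsection{Assembling the certificate}

We set $y^\circ=0$ on the zero block. To every other block $B$ we attach an
eventually positive function $f_B$.
\begin{itemize}
\item \emph{Degree $-1$ or $\infty$.} Take $f_B=\xi\mu^n$ from
Lemma~\ref{lem:exp}. Choose the numbers $\mu$ attached to different rates in
disjoint neighbourhoods of these rates. For a given rate $\rho$, choose them so
that, for the blocks that exist,
\[
\mu_{(\rho,-1,+)}<\mu_{(\rho,-1,-)}<\rho<\mu_{(\rho,\infty,+)}<\mu_{(\rho,\infty,-)} .
\]
This is possible by choosing the outer ones first.

\item \emph{Rate $0<\rho<1$ and degree $0\le k<\infty$.} List in increasing order
the number $0$ and the finite positive degrees that occur at rate $\rho$. Let
$j\le|Q|$ be the position of $k$ in this list, counted from $0$. Take the function
of Lemma~\ref{lem:pos} or~\ref{lem:neg} for this $j$. Then rescale these functions
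in order of increasing $j$, for $j\ge1$, as follows.

On a positive block, use a factor so large that the slack $cn^{j-1}\rho^n$ exceeds
the contribution of all positive successors of rate $\rho$ and smaller
non-negative degree. On a negative block, use a factor so small that at each state
of $I$ the term $Cn^{j-1}\rho^n$ is at most the contribution of its successor of
class $(\rho,k-1,-)$. The polynomial of that successor has degree $j-1$.

\item \emph{Rate $1$ and degree $0$.} Let $\zeta(q)=\liminf_ny(q,n)$ for all
$q\in Q$. Then $\zeta$ is non-zero exactly on these blocks, and has their sign.
Viewed as a function independent of the level, it satisfies $\zeta\ge\Phi\zeta$ at
positive levels. Take $f_B=|\zeta|$.
\end{itemize}
Finally put $y^\circ=f_B$ on positive blocks and $y^\circ=-Kf_B$ on negative
blocks, where $K\ge1$ is a large constant.

The function $y^\circ$ has the form required of a certificate, and has the same
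signs as $y$. For both functions, the non-vanishing positive states are those of
class $(1,0,+)$. So the profiles agree. It remains to check the inequalities.

Consider two blocks, and the ratio of $|y^\circ|$ on the smaller one to
$|y^\circ|$ on the larger one, at levels that differ by at most $2$. This ratio
tends to $0$, except for the pairs $(\rho,k,+)$, $(\rho,k,-)$ with
$0\le k<\infty$, where it is $O(1/K)$. For large $K$ the values of $y^\circ$ are
therefore ordered according to $\preceq$. At a Max or Min state the extremum is
attained in the lead. At a random state the restricted expectation has the sign of
the lead, and is within a factor $2$ of the contribution of the lead.

If $q$ is not tight, its class is strictly $\succ$ its lead by
Lemma~\ref{lem:lead}, and its inequality follows from the previous paragraph. At a
tight zero state both sides are $0$. At the tight states of rate $1$ and degree
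$0$, the inequality holds because $\min(\zeta,K\zeta)$ is a concave increasing
function of $\zeta$, hence superharmonic. At the other tight Max and Min states,
it is the inequality between $f_B$ and $Gf_B$.

There remain the tight random states of the other blocks $B$. The restricted
expectation keeps the successors with the same base as $B$.
\begin{itemize}
\item If $B$ has degree $-1$ or $\infty$, these are just the successors in $B$,
and Lemma~\ref{lem:exp} gives the inequality.
\item If $B$ is as in Lemma~\ref{lem:pos}, the negative successors only help. The
positive successors outside $B$ are absorbed by our choice of scaling.
\item If $B$ is as in Lemma~\ref{lem:neg}, the term $C\one_In^{j-1}\rho^n$ is paid
for by a negative successor, again by our choice of scaling. The kept positive
successors contribute $O(n^j\rho^n)$ on $J$. At the other leaky states they
contribute $O(n^{j-1}\rho^n)$, and nothing if $j=0$. These bounds do not depend on
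$K$, whereas the slack in Lemma~\ref{lem:neg} is multiplied by $K$. So they are
absorbed when $K$ is large.
\end{itemize}
Hence $y^\circ$ is a certificate, which completes the proof of
Theorem~\ref{thm:germs}. \qed

\end{document}
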